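\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\ga{\gamma}
\newcommand\ep{\varepsilon}
\newcommand\De{\Delta}
\newcommand\dd{\partial}
\renewcommand\phi{\varphi}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\Lc{\mathcal{L}}
\newcommand\Kc{\mathcal{K}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Tc{\mathcal{T}}
\newcommand\Vc{\mathcal{V}}
\newcommand\Q{\mathcal{Q}}
\newcommand\no[1]{{:}\,#1\,{:}}
\newcommand\av[1]{\bigl\langle\,#1\,\bigr\rangle}

\begin{document}

\title{Lax operator for the elliptic Macdonald hierarchy of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nazarov and Sklyanin recovered the Macdonald operators in infinitely many variables from a Lax operator. We extend their theorem to the elliptic deformation of these operators, acting on symmetric functions of any number of alphabets. The commuting family appears as the operator eigenvalue of a linear problem in which the spectral parameter is multiplied by $t$. We find the Baker--Akhiezer function of this problem in closed form. We also obtain an explicit quantum Lax equation for every Hamiltonian of the hierarchy.
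\end{abstract}

\section*{Introduction}

The Macdonald symmetric functions \cite{M} depend on two parameters $q,t$ and form a basis of the algebra $\La$ of symmetric functions. They diagonalize a series $A(u)$ of commuting operators, which are limits of the Macdonald difference operators \cite{NS1}. In \cite{NS2} Nazarov and Sklyanin built a Lax operator from the Hall--Littlewood functions with one part. Their main theorem expresses a matrix element of its resolvent through the ratio $A(u)/A(ut^{-1})$. They later gave a second proof by means of Cherednik operators \cite{NS3}.

This theory has recently been developed by Mickler. He diagonalized the Lax operator in \cite{Mi1}. In \cite{Mi2} he extended it to any rank $r$, that is to $\La^{\otimes r}$, and related it to a projection of the quantum Miura operator of \cite{AKOS,FF}. That work uses a factorization of the Miura operator due to Negu\c{t} \cite{N}. In \cite{Mi3} he found an exchange relation for these Lax operators, and with it a direct proof that their commuting families are diagonalized by the Macdonald functions and their analogues of rank $r$. All these results concern the trigonometric hierarchy.

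The hierarchy has an elliptic deformation with a nome $p$. Its Hamiltonians are multiple integrals of vertex operators, discovered in \cite{FKSW,KS,FHHSY}. They are coefficients of transfer matrices of the quantum toroidal $\mathfrak{gl}_1$ algebra, and their spectrum has been studied by the Bethe ansatz \cite{FJM,FJMM}. For $r=1$ they quantize the intermediate long wave equation with discrete Laplacian, whose classical Lax formalism is given in \cite{ST}; see also \cite{KoS}. Quantum elliptic Lax matrices are known for finitely many particles \cite{C,H}. The construction of \cite{NS3} has been carried over in \cite{GZ} to the dual model, which is elliptic in the momenta. To our knowledge, the theorem of \cite{NS2} has not been extended to the elliptic hierarchy, even for $r=1$.

This article gives such an extension for every $r$. The Lax operator is a Miura product without any projection, see Subsection 2.1. Two changes are made in the linear problem: the projection is replaced by the dilation $z\mapsto z/p$, and the spectral parameter $u$ is shifted to $ut$. Theorem~1 computes the operator eigenvalue of this problem. For $p=0$ and $r=1$ it is the main theorem of \cite{NS2}. The shift of $u$ cannot be seen at $p=0$, but it is essential. In Subsection 2.6 we show for $r=1$ that the eigenvalue has commuting coefficients only for the shifts by $t$ and by $q^{-1}$.

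Theorem~1 is derived from Theorem~2, which gives the Baker--Akhiezer function. The idea of seeking this function as a conjugate of the generating series of the Hamiltonians comes from \cite{NS2}. As a corollary, for $r=1$ the $k$th elliptic Hamiltonian becomes a sum over lattice paths with $k$ steps. Theorem~3 provides Lax equations for all the Hamiltonians. Miura operators can be regarded as $R$-matrices \cite{HJ}, so the Yang--Baxter equation suggests that such equations should exist. We give them explicitly and prove them by a residue calculation. All our results are identities of formal power series in the nome. We do not compute the eigenvalues of the Hamiltonians themselves.

Our notation for symmetric functions is that of \cite{M,NS2}. Apart from the comparison with \cite{NS2}, the only outside result used in the proofs is a theta function identity of Ruijsenaars, stated in Subsection 1.2.

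\section{Symmetric functions}

\subsection{Power sums and Hall--Littlewood functions}

Fix complex numbers $q,t$ with $0<|t|<1<|q|$, and put
\[
\ga=q/t .
\]
The inequalities serve only to fix contours of integration. The coefficients of our operators can be computed by residues and are rational in $q,t$. So the theorems also hold when $q,t$ are indeterminates.

Fix $r\ge1$ and let $V=\La^{\otimes r}$. This is the polynomial algebra over $\mathbb C$ in the power sums $p_{a,n}$ of degree $n\ge1$ and of \emph{colour} $a=1,\ldots,r$. Write $\dd_{a,n}=\dd/\dd p_{a,n}$. The monomials $p_\la$ in these generators form a basis of $V$, and $|\la|$ denotes the degree of $p_\la$. The $(\la,\mu)$ \emph{matrix element} of an operator is the coefficient of $p_\la$ in the image of $p_\mu$.

The Hall--Littlewood functions with one part, and their conjugates relative to the Macdonald scalar product, have the generating series
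\[
Q_a(z)=\exp\Bigl(\sum_{n\ge1}\frac{1-t^n}{n}\,p_{a,n}z^n\Bigr),
\qquad
Q_a^*(z)=\exp\Bigl(\sum_{n\ge1}(1-q^n)\,z^n\,\dd_{a,n}\Bigr).
\]
The second series shifts the power sums. Therefore
\begin{equation}\label{qq}
Q_a^*(q^{-1}z^{-1})\,Q_a(y)=\zeta(y/z)\,Q_a(y)\,Q_a^*(q^{-1}z^{-1}),
\qquad
\zeta(x)=\frac{(1-x)(1-x/\ga)}{(1-tx)(1-x/q)},
\end{equation}
where $\zeta(x)$ is expanded in powers of $x$.

\subsection{Theta functions}

Let $p$ be a formal variable. A \emph{function} will mean a power series in $p$ whose coefficients are rational functions. Poles, residues, integrals and convergence refer to each coefficient separately. Poles at $0$ and $\infty$ will not be mentioned. Put
\[
\theta(x)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x),
\qquad
c=\theta(t)^{-1}\prod_{j\ge1}(1-p^j)^2,
\]
\begin{equation}\label{phi}
\phi(x)=\frac{\theta(x/q)}{\theta(x/\ga)},
\qquad
\omega(x)=\frac{\phi(x)}{\phi(\ga x)}=\frac{\theta(x)\,\theta(x/q)}{\theta(x/t)\,\theta(x/\ga)}.
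\end{equation}
The only pole of $\phi(x)$ is a simple one at $x=\ga$. From $\theta(1/x)=-\theta(x)/x$ we get
\begin{equation}\label{res}
\operatorname*{Res}_{x=\ga}\,\phi(x)\frac{dx}{x}=\frac1{tc},
\qquad
t\,\phi(1/x)\,\phi(q\ga x)=1 .
\end{equation}
Introduce the series
\[
\phi_\circ(x)=\exp\Bigl(\sum_{n\ge1}\frac{1-t^n}{n(1-p^n)}\bigl(p^n\ga^nx^{-n}-q^{-n}x^n\bigr)\Bigr).
\]
Taking logarithms of $\phi(x)$ and of $t\phi(x)=\theta(q/x)/\theta(\ga/x)$ gives the two expansions
\begin{equation}\label{exp}
\phi(x)=\phi_\circ(x)\ \text{ for }\ |x|<|\ga|,
\qquad
t\,\phi(x)=\phi_\circ(px)\ \text{ for }\ |x|>|\ga| .
\end{equation}

The identity of Ruijsenaars \cite{R}, see also \cite[Sec.\,3]{HLNR}, says that for any $\alpha,\beta$ the sum
\begin{equation}\label{ruij}
\sum_{\substack{J\subset\{1,\ldots,n\}\\ |J|=k}}\ \prod_{i\in J,\ j\notin J}
\frac{\theta(\alpha z_j/z_i)\,\theta(\beta z_j/z_i)}{\theta(z_j/z_i)\,\theta(\alpha\beta z_j/z_i)}
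\end{equation}
does not change when $k$ is replaced by $n-k$. For $\alpha=1/t$ and $\beta=1/\ga$ the fraction here is $\omega(z_j/z_i)^{-1}$.

\subsection{Vertex operators}

Fix complex numbers $\kappa_1,\ldots,\kappa_r$. For $b=1,\ldots,r$ put
\begin{equation}\label{x}
X_b(z)=\kappa_b\,Q_b(z)\prod_{a>b}\frac{Q_a(z)}{Q_a(\ga z)}\ \prod_{j\ge1}\prod_{a=1}^r\frac{Q_a(p^jz)}{Q_a(p^j\ga z)}\ \cdot\ Q_b^*(q^{-1}z^{-1}).
\end{equation}
Up to conventions, their sum is the dressed current of \cite{FHHSY,FJM}. Colons will denote the normal ordering, in which all differentiations act first. By \eqref{qq},
\[
X_a(z)\,X_b(y)=C_{ab}(y/z)\,\no{X_a(z)X_b(y)}
\]
where
\[
C_{ab}(x)=B(x)\cdot
\begin{cases}
1&\text{if }a<b,\\
\zeta(x)&\text{if }a=b,\\
\zeta(x)/\zeta(\ga x)&\text{if }a>b,
\end{cases}
\qquad
B(x)=\prod_{j\ge1}\frac{\zeta(p^jx)}{\zeta(p^j\ga x)} .
\]
A product of two normally ordered products is reordered in the same way, with one factor $C_{ab}$ for each pair. The coefficients of $B(x)$ are polynomials. Hence the expansion of $C_{ab}(x)$ in powers of $x$ converges
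\begin{equation}\label{conv}
\text{for all $x$ if $a<b$,}\qquad
\text{for $|x|\le1$ if $a=b$,}\qquad
\text{for $|x|<|\ga|^{-1}$ if $a>b$.}
\end{equation}

Put $d_{ab}(x)=C_{ab}(x)\,\omega(x)$. Multiplying out the products gives
\[
d_{ab}(x)=G(x)\,G(1/x)\cdot
\begin{cases}
\dfrac{(1-x)(1-x/q)}{(1-x/t)(1-x/\ga)}&\text{if }a<b,\\[10pt]
\dfrac{(1-x)^2}{(1-tx)(1-x/t)}&\text{if }a=b,\\[10pt]
\dfrac{(1-x)(1-qx)}{(1-tx)(1-\ga x)}&\text{if }a>b,
\end{cases}
\]
where
\[
G(x)=\prod_{j\ge1}\frac{(1-p^jx)(1-p^jqx)}{(1-p^jtx)(1-p^j\ga x)} .
\]
From this formula and from \eqref{phi} we read off the three properties on which the proofs rest:
\begin{equation}\label{d}
d_{ab}(x)=d_{ba}(1/x),
\qquad
d_{aa}(1)=0,
\qquad
\phi(\ga x)\,d_{ab}(x)=C_{ab}(x)\,\phi(x).
\end{equation}

We need one more vertex operator,
\[
U(z)=
\exp\Bigl(\sum_{a,n}\frac{(1-t^n)\,(p\ga z)^n}{n(1-p^n)(1-q^{-n})}\,p_{a,n}\Bigr)
\exp\Bigl(-\sum_{a,n}\frac{\ga^{(r-a)n}(qz)^{-n}}{1-p^n\ga^{rn}}\,\dd_{a,n}\Bigr).
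\]
It is invertible on $V[z,z^{-1}][[p]]$ and satisfies
\begin{equation}\label{ad}
U(z)\,X_b(y)\,U(z)^{-1}=\phi_\circ(y/z)\,X_b(y)
\end{equation}
for every $b$. Indeed, moving the first exponential past $Q_b^*(q^{-1}y^{-1})$ produces the terms of $\log\phi_\circ(y/z)$ with negative powers of $y$. By \eqref{x}, the second exponential produces the terms with positive powers, because
\[
\ga^{(r-b)n}+(1-\ga^n)\sum_{a>b}\ga^{(r-a)n}+\frac{p^n(1-\ga^n)}{1-p^n}\sum_{a=1}^r\ga^{(r-a)n}
=\frac{1-p^n\ga^{rn}}{1-p^n}.
\]

\subsection{Higher Hamiltonians}

Choose positively oriented circles $\Gamma_1,\ldots,\Gamma_r$ centred at $0$ whose radii satisfy $R_{a+1}>|\ga|R_a$. For a function $f(y)$ without poles on these circles put
\begin{multline}\label{av}
\av{f}=\sum_{k\ge0}\frac{(-c)^k}{k!}\sum_{a_1,\ldots,a_k=1}^r\
\oint_{\Gamma_{a_1}}\!\frac{dz_1}{2\pi i z_1}\cdots\oint_{\Gamma_{a_k}}\!\frac{dz_k}{2\pi i z_k}\\
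f(z_1)\cdots f(z_k)\prod_{i<j}d_{a_ia_j}(z_j/z_i)\ \no{X_{a_1}(z_1)\cdots X_{a_k}(z_k)}\,.
\end{multline}
The integral is taken for each matrix element and each power of $p$. The normally ordered product then contributes a Laurent polynomial in $z_1,\ldots,z_k$. Our $f$ will always be proportional to a formal variable $u^{-1}$ or $v^{-1}$, so the sum over $k$ is a formal series. By \eqref{d} the integrand is symmetric in the pairs $(a_j,z_j)$. The radii may be varied, subject to the above inequalities, as long as no circle crosses a pole of $f$.

The \emph{elliptic Hamiltonians} are the coefficients of the series
\[
T(u)=\av{u^{-1}}=1+T_1u^{-1}+T_2u^{-2}+\ldots\ .
\]
Rotating all variables at once shows that they preserve the degree on $V[[p]]$. Up to conventions they are the local integrals of motion of \cite{FKSW,KS,FHHSY,FJM}, so the next proposition is known. We include a proof in order to be independent of those conventions. Let $A(u)$ be the operator on $\La$ whose eigenvalue on the Macdonald function of a partition $(\la_1,\la_2,\ldots)$ is
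\[
\prod_{i\ge1}\frac{q^{-\la_i}-u\,t^{1-i}}{1-u\,t^{1-i}} .
\]
We write $(x;t)_k=(1-x)(1-xt)\cdots(1-xt^{k-1})$.

\begin{pro}
The operators $T_1,T_2,\ldots$ commute with each other. If $r=1$, $\kappa_1=1$ and $p=0$, then $T(u)=(u^{-1};t)_\infty\,A(u)$.
\end{pro}

\begin{proof}
Use the same circles for $T_k$ and $T_l$. By \eqref{conv} the product $T_kT_l$ is an integral over $z_1,\ldots,z_{k+l}$ of the form \eqref{av}, with the prefactor $(-c)^{k+l}/k!\,l!$ and with $d_{a_ia_j}$ replaced by $C_{a_ia_j}=d_{a_ia_j}/\omega$ for $i\le k<j$. Symmetrize the integrand in the pairs $(a_j,z_j)$. The result is the integral for $T_{k+l}$ with the sum \eqref{ruij} inserted, where $n=k+l$, $\alpha=1/t$ and $\beta=1/\ga$. It is thus symmetric in $k$ and $l$.

By the Proposition in \cite[Subsec.\,1.5]{NS2},
\[
(u^{-1};t)_\infty\,A(u)=\sum_{k\ge0}(ut)^{-k}S^{(k)}/(t^{-1};t^{-1})_k .
\]
Here $S^{(k)}$ is the constant term, on the unit torus and at $p=0$, of $\no{X_1(z_1)\cdots X_1(z_k)}$ multiplied by $\prod_{i<j}(z_i-z_j)/(z_i-tz_j)$. By \cite[III.1.4]{M} the sum of the last product over all permutations of the variables is
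\[
\frac{(t;t)_k}{(1-t)^k}\prod_{i\ne j}\frac{z_i-z_j}{z_i-tz_j}
=(t;t)_k\,c^k\,t^{-k(k-1)/2}\prod_{i<j}d_{11}(z_j/z_i)
\qquad\text{at }p=0 .
\]
Hence $T_k=(-1)^kt^{k(k-1)/2}S^{(k)}/(t;t)_k=t^{-k}S^{(k)}/(t^{-1};t^{-1})_k$.
\end{proof}

\section{Lax operator and Baker--Akhiezer function}

\subsection{Lax operator}

Let $\De_x$ be the dilation $f(z)\mapsto f(xz)$. The \emph{Lax operator} is the Miura product
\[
\Lc(u)=(1-u^{-1}\Lc_1)\cdots(1-u^{-1}\Lc_r),
\qquad
\Lc_a=\De_\ga X_a(z)=X_a(\ga z)\,\De_\ga .
\]
Put $\ep=p^{1/2}$. For $a_1<\ldots<a_k$ we have
\[
\Lc_{a_1}\cdots\Lc_{a_k}=\prod_{i<j}B(\ga^{j-i})\ \no{X_{a_1}(\ga z)\cdots X_{a_k}(\ga^kz)}\ \De_\ga^k .
\]
So the coefficients of $\Lc(u)$ map $V[z,z^{-1}][[\ep]]$ to $V((z))[[\ep]]$.

Let $V^\infty$ consist of those $f(z)\in V[z,z^{-1}][[\ep]]$ in which the coefficient of $z^n$ is divisible by $p^n$ for all $n>0$. For such $f$ both $f(z/p)\in V((z))[[\ep]]$ and $f(\ep^{-1})\in V[[\ep]]$ are defined. Take any complex $s\ne0$ and consider the linear problem
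\begin{equation}\label{prob}
\Lc(u)\,\psi(z,u)=\psi(z/p,\,us)\,\Xi(u),
\qquad
\psi(\ep^{-1},u)=1 .
\end{equation}
The unknowns are series $\psi=1+\sum_{k\ge1}\psi_k(z)u^{-k}$ and $\Xi=1+\sum_{k\ge1}\Xi_ku^{-k}$. Their coefficients are $\mathbb C[[\ep]]$-linear maps from $V[[\ep]]$ to $V^\infty$ and to $V[[\ep]]$ respectively.

This problem has exactly one solution. Indeed, the coefficient of $u^{-k}$ in \eqref{prob} expresses
\begin{equation}\label{rec}
\psi_k(z)-s^{-k}\psi_k(z/p)-\Xi_k
\end{equation}
through the preceding coefficients, as a map to $V((z))[[\ep]]$. For $n\ne0$ the coefficient of $z^n$ in $\psi_k$ is found by dividing by $1-s^{-k}p^{-n}$. The inverse of this factor is a unit of $\mathbb C[[p]]$ if $n<0$, and is $p^n$ times a unit if $n>0$. So $\psi_k$ takes values in $V^\infty$. The condition $\psi_k(\ep^{-1})=0$ gives the constant term of $\psi_k$. Then the constant term of \eqref{rec} gives $\Xi_k$.

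Put $U=U(\ep^{-1})$. This is an automorphism of $V[[\ep]]$ which is the identity at $\ep=0$. Our main result is the following theorem, to be proved in the next subsection.

\begin{teo}
For $s=t$ and any $r\ge1$, the solution of \eqref{prob} satisfies
\[
\Xi(u)=U\,\frac{T(u)}{T(ut^{-1})}\,U^{-1}.
\]
In particular, the operators $\Xi_1,\Xi_2,\ldots$ commute with each other.
\end{teo}

The operator $U^{-1}\Xi_kU$ equals $(1-t^k)\,T_k$ plus a polynomial in $T_1,\ldots,T_{k-1}$. So the Lax operator yields all the elliptic Hamiltonians.

Let us recover the theorem of \cite{NS2}. Denote by $[\ ]_0$ the constant term of a series in $z$, and by $[\ ]_-$ its part of negative degree. At $\ep=0$ the series $\psi(z,u)-1$ contains only negative powers of $z$, while $\psi(z/p,us)-1$ contains only positive powers. Hence \eqref{prob} implies
\begin{equation}\label{proj}
[\Lc(u)\,\psi]_-=0,\qquad[\Lc(u)\,\psi]_0=\Xi(u)\qquad\text{at }\ep=0 .
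\end{equation}
Here $s$ has disappeared, and we are left with a projected Miura operator as in \cite{Mi2}. Now let $r=1$ and $\kappa_1=1$, and omit the colour. The objects of \cite{NS2} are the operator $L$ on $z^{-1}\La[z^{-1}]$ and the series $I(u)$ given by
\begin{gather*}
Lf=Q^*(z^{-1})\,\De_{1/t}\,[Q(z)f]_-\,,
\qquad
I(u)=\Q\,(u\De_{1/q}-L)^{-1}\Q^*,\\
\Q f=[Q(z)f]_0\,,\qquad \Q^*=Q^*(z^{-1})-1 .
\end{gather*}
Define $\chi$ by $1+\chi=Q^*(q^{-1}z^{-1})\,\psi$, so that $X(z)\,\psi=Q(z)(1+\chi)$. The first equation in \eqref{proj} reads $\psi=1+u^{-1}\De_\ga[Q(z)\chi]_-$. Applying $Q^*(z^{-1})\De_{1/q}$ turns it into $(u\De_{1/q}-L)\chi=u\Q^*$. The second equation then gives $\Xi(u)=1-u^{-1}-I(u)$. By Proposition~1, our Theorem~1 becomes
\[
\frac{u\,I(u)}{u-1}=1-\frac{A(u)}{A(ut^{-1})},
\]
which is \cite[Theorem 1]{NS2}.

\subsection{Baker--Akhiezer function}

The \emph{Baker--Akhiezer function} is the series $\Psi=1+\sum_{k\ge1}\Psi_k(z)u^{-k}$, with coefficients mapping $V[[\ep]]$ to $V^\infty$, such that
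\begin{equation}\label{ba}
\Lc(u)\,\Psi(z,u)=\Psi(z/p,\,ut).
\end{equation}
It exists and is unique by the recursion used above, since $1-t^{-k}p^{-n}\ne0$ for $k\ge1$ and all $n$, including $n=0$.

\begin{teo}
For any $r\ge1$ we have
\[
\Psi(z,u)=U(z)\,T(ut^{-1})\,U(z)^{-1}.
\]
\end{teo}

The proof is given in Subsection 2.4. To deduce Theorem~1, put $\psi(z,u)=\Psi(z,u)\,\Psi(\ep^{-1},u)^{-1}$. By \eqref{ba} this series solves \eqref{prob} with $s=t$ and
\[
\Xi(u)=\Psi(\ep^{-1},ut)\,\Psi(\ep^{-1},u)^{-1}.
\]
By Theorem~2 the right hand side is $U\,T(u)\,T(ut^{-1})^{-1}U^{-1}$. Its coefficients commute by Proposition~1. Thus Theorem~1 follows.

In the integral defining $T_k$ every two variables interact. Theorem~2 replaces this integral by a sum in which only consecutive indices are linked. We state the result for $r=1$. Define operators $Y_n$ by
\[
\sum_{n\in\mathbb Z}Y_nz^n=X_1(z)/\phi_\circ(\ep z).
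\]

\begin{cor}
For $r=1$ and every $k\ge1$,
\[
T_k=t^{-k}\sum_{n_1,\ldots,n_k\in\mathbb Z}\ep^{-n_k}\prod_{j=1}^k\frac{\ga^{n_j}}{1-t^{-j}p^{-n_j}}\ \
Y_{n_k-n_{k-1}}\cdots Y_{n_2-n_1}Y_{n_1}.
\]
The sums over $n_1,\ldots,n_k$ are taken in this order, and converge $\ep$-adically on every vector.
\end{cor}

\begin{proof}
By \eqref{ad} we have $U^{-1}X_1(z)\,U=\sum_nY_nz^n$. Write $U^{-1}\Psi_k(z)\,U=\sum_nF_{k,n}z^n$. Then \eqref{ba} becomes
\[
(1-t^{-k}p^{-n})\,F_{k,n}=\ga^n\sum_mY_{n-m}F_{k-1,m},
\qquad F_{0,n}=\delta_{n0}.
\]
By Theorem~2 at $z=\ep^{-1}$ we have $\sum_nF_{k,n}\ep^{-n}=t^kT_k$. These sums converge because $U^{-1}\Psi_kU$ takes values in $V^\infty$.
\end{proof}

\subsection{Lax equations}

Give $z$ the degree $-1$. Then $\Lc(u)$ and $U(z)$ preserve the total degree. Fix an integer $N$ and consider the series of total degree $N$,
\begin{equation}\label{ser}
\sum_\la f_\la\,p_\la\,z^{|\la|-N},\qquad f_\la\in\mathbb C[[p]] .
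\end{equation}
Let $\Vc$ be the space of those series which are finite sums modulo every power of $p$. The operator $p^N\De_p$ maps every series \eqref{ser} into $\Vc$. So the coefficients of
\[
\Kc(u)=p^N\De_p\,\Lc(u)
\]
act on $\Vc$. For $m\ge0$ put
\[
W_m(z)=U(z)\,U(q^{-1}\ga^{-m}z)^{-1},
\qquad
c_m=\prod_{j=0}^{m-1}\phi(\ga^{-j}),
\]
and define a formal power series in $v^{-1}$ by
\[
\Tc(u,v)=\sum_{m\ge0}c_m\,(u/v)^m\ W_m(z)\,T(v)\,W_m(z)^{-1}\,\De_\ga^{-m}.
\]

\begin{teo}
For any $r\ge1$, the series $\Kc(u)$ and $\Tc(u,v)$ of operators on $\Vc$ commute.
\end{teo}

With $\Mc(u,v)=\Tc(u,v)-T(v)$ this is the quantum Lax equation
\[
[\,T(v),\Kc(u)\,]=[\,\Kc(u),\Mc(u,v)\,]
\]
for all the Hamiltonians at once. The operator $\Mc(u,v)$ vanishes at the classical value $q=1$, as is required of a quantum Lax pair. Indeed, $c_m$ contains the factor $\theta(1/q)$ for $m\ge1$. By \eqref{ad} the term with $m=0$ is $\av{v^{-1}\phi(y/z)/\phi(qy/z)}$ for large $|z|$, and this integral becomes $T(v)$ at $q=1$. Theorem~3 is proved in Subsection 2.5.

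\subsection{Proof of Theorem 2}

We shall move the pole of $\phi(y/z)$ across the circles $\Gamma_r,\ldots,\Gamma_1$ in turn. Each crossing produces one factor of $\Lc(u)$. We first check that the infinite matrices which arise can be multiplied.

Let $f(y)$ be a multiple of $\phi(y/z)$ or of $\phi(y/z)\,\phi(w/y)$, where $z,w\ne0$. For $a=0,\ldots,r$ denote by $\av{f}_a$ the integral \eqref{av} in which the poles of $f$ lie outside $\Gamma_1,\ldots,\Gamma_a$ and inside $\Gamma_{a+1},\ldots,\Gamma_r$. Such circles exist for all $z,w$, and the integral does not depend on their choice. So its $(\la,\mu)$ matrix element is holomorphic in $z,w\ne0$. It is homogeneous of degree $|\la|-|\mu|$ in these variables.

Write $|\la|=|\la|_a+|\la|^a$, where $|\la|_a$ is the degree of $p_\la$ in the generators of colours $1,\ldots,a$.

\begin{lem}
The coefficient of $p^j$ in the $(\la,\mu)$ matrix element of $\av{f}_a$ vanishes unless
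\[
|\la|_a\le|\mu|_a+j
\qquad\text{and}\qquad
|\mu|^a\le|\la|^a+j .
\]
\end{lem}

\begin{proof}
Multiply all integration variables of colours $\le a$ by $\sigma\in(0,1]$. This does not change the integral. Let $\sigma\to0$. In every factor $f$ or $d_{bb'}$ the coefficient of $p^j$ is $O(\sigma^{-j})$, by the product formulas for these functions.

By \eqref{x}, the operator $X_b$ differentiates only in the colour $b$. It creates a generator $p_{b',n}$ with $b'<b$ only together with a factor $p^n$. Hence the coefficient of $p^j$ in the $(\la,\mu)$ matrix element of the whole integrand is $O(\sigma^{|\la|_a-|\mu|_a-j})$. If the exponent is positive, the integral is zero.

Dividing the variables of colours $>a$ by $\sigma$ instead gives the bound $O(\sigma^{|\mu|^a-|\la|^a-j})$. This proves the second inequality.
\end{proof}

Let $\Vc_a$ be the space of series \eqref{ser} in which, modulo each power of $p$, the numbers $|\la|_a$ that occur are bounded. Then $\Vc_r=\Vc$, while $\Vc_0$ consists of all series \eqref{ser}. If $w$ is absent or is a constant multiple of $z$, then by Lemma~1 the coefficients of $\av{f}_a$ act on $\Vc_a$. The coefficient of $p^j$ in the $(\la,\mu)$ matrix element of $X_a$ vanishes unless
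\[
|\la|_{a-1}\le|\mu|_{a-1}+j
\qquad\text{and}\qquad
|\mu|^a\le|\la|^a .
\]
Hence $\Lc_a$ maps $\Vc_a$ to $\Vc_{a-1}\supset\Vc_a$.

For each of these maps, modulo a power of $p$ and for a given bound on $|\mu|_a$ in the argument, every coefficient of the image involves only finitely many coefficients of the argument. So their compositions are given by matrix products, and an identity between such products is an identity of maps. The same inequalities show that, for any $z$ and $w$, the matrix products $X_a(y_0)\av{f}_a$ and $\av{f}_{a-1}X_a(y_0)$ involve only finite sums at each power of $p$.

Now take two systems of circles as in Subsection 1.4 which differ only in the circle of colour $a$. Let $\Gamma_a'$ be the smaller and $\Gamma_a''$ the larger of these two. Denote the corresponding integrals \eqref{av} by $\av{\ }'$ and $\av{\ }''$.

\begin{lem}
Let $y_0$ lie between $\Gamma_a'$ and $\Gamma_a''$. Let $g(y)$ have no poles between these two circles or on any of the circles. Then
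\begin{align}
\av{g(y)\,\phi(\ga y/y_0)}''&=\av{g(y)\,\phi(\ga y/y_0)}'-t^{-1}g(y_0)\,X_a(y_0)\,\av{g(y)\,\phi(y/y_0)}',
\label{left}\\
\av{g(y)\,\phi(\ga y_0/y)}'&=\av{g(y)\,\phi(\ga y_0/y)}''-t^{-1}g(y_0)\,\av{g(y)\,\phi(y_0/y)}''\,X_a(y_0).
\label{right}
\end{align}
\end{lem}

\begin{proof}
Moving the two circles towards $y_0$ changes none of the integrals. So we may assume that the ratio of their radii is less than $1/|t|$. Then no pole of a factor $d_{bb'}$ is met while the variables of colour $a$ range independently over the annulus between the circles.

On the left of \eqref{left}, replace each $\Gamma_a''$ by the sum of $\Gamma_a'$ and a small circle around the simple pole $y_0$. Terms with residues in two or more variables vanish, because $d_{aa}(1)=0$. The terms without residues give the first summand on the right.

By symmetry, the terms with one residue in the $k$-fold integral give $k$ times the residue at $z_1=y_0$ with $a_1=a$. Put $x_j=z_j/y_0$ for $j\ge2$. By \eqref{d}, the variable $z_j$ then carries the factor
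\[
g(z_j)\,\phi(\ga x_j)\,d_{aa_j}(x_j)=g(z_j)\,\phi(x_j)\,C_{aa_j}(x_j).
\]
By \eqref{res} the factor in front of the remaining integral is
\[
k\cdot\frac{(-c)^k}{k!}\cdot\frac{g(y_0)}{tc}=-t^{-1}g(y_0)\,\frac{(-c)^{k-1}}{(k-1)!}.
\]
We have $|x_j|<1$ if $a_j=a$, and $|x_j|<|\ga|^{-1}$ if $a_j<a$. By \eqref{conv} we may therefore use, under the integral sign, the equality
\[
\prod_{j\ge2}C_{aa_j}(x_j)\ \no{X_a(y_0)X_{a_2}(z_2)\cdots X_{a_k}(z_k)}
=X_a(y_0)\ \no{X_{a_2}(z_2)\cdots X_{a_k}(z_k)}\,.
\]
This proves \eqref{left}.

For \eqref{right}, replace each $\Gamma_a'$ by $\Gamma_a''$ minus the small circle. The residue of $\phi(\ga y_0/y)\,dy/y$ at $y_0$ is $-1/(tc)$, so the factor in front is the same as before. Take the residue at $z_k=y_0$ with $a_k=a$, and put $x_j=y_0/z_j$. By \eqref{d} each $z_j$ with $j<k$ carries the factor $g(z_j)\,\phi(x_j)\,C_{a_ja}(x_j)$. Now $|x_j|<1$ if $a_j=a$, and $|x_j|<|\ga|^{-1}$ if $a_j>a$. By \eqref{conv} the factors $C_{a_ja}(x_j)$ amount to multiplication by $X_a(y_0)$ on the right.
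\end{proof}

We can now prove Theorem~2. Put $\Psi^{(a)}(z)=\av{t\,u^{-1}\phi(y/z)}_a$. Apply \eqref{left} with $g=t\,u^{-1}$ and $y_0=\ga z$. We get
\[
\Psi^{(a-1)}(z)=\Psi^{(a)}(z)-u^{-1}X_a(\ga z)\,\Psi^{(a)}(\ga z)=(1-u^{-1}\Lc_a)\,\Psi^{(a)}(z).
\]
Taking $a=r,\ldots,1$ in turn gives
\begin{equation}\label{through}
\Psi^{(0)}(z)=\Lc(u)\,\Psi^{(r)}(z).
\end{equation}
By \eqref{exp}, the series $\Psi^{(r)}(z)$ is obtained by inserting $\prod_j\phi_\circ(z_j/z)$ into the integrals for $T(ut^{-1})$ and integrating term by term. By \eqref{ad} this means that
\[
\Psi^{(r)}(z)=U(z)\,T(ut^{-1})\,U(z)^{-1}.
\]
Its coefficients take values in $V^\infty$, because positive powers of $z$ enter $U(z)$ only through $pz$. Again by \eqref{exp}, the series $\Psi^{(0)}(z)$ is obtained by inserting $\prod_j\phi_\circ(pz_j/z)$ into the integrals for $T(u)$. So it is the result of the substitution $(z,u)\mapsto(z/p,ut)$ in $\Psi^{(r)}(z)$. Thus \eqref{through} is the equation \eqref{ba} for $\Psi^{(r)}$. By uniqueness $\Psi=\Psi^{(r)}$, and Theorem~2 is proved.

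\subsection{Proof of Theorem 3}

For $a=0,\ldots,r$ put
\[
\Phi_a(z,w)=\av{t\,v^{-1}\phi(y/z)\,\phi(w/y)}_a,
\qquad
\Tc_a=\sum_{m\ge0}c_m\,(u/v)^m\,\Phi_a(z,\ga^{1-m}z)\,\De_\ga^{-m}.
\]
The coefficients of $\Tc_a$ act on $\Vc_a$. By \eqref{res} the function in the brackets is $v^{-1}\phi(y/z)/\phi(q\ga y/w)$. By \eqref{exp} its expansions for small and for large $y$ are respectively
\[
v^{-1}\phi_\circ(y/z)/\phi_\circ(q\ga y/w)
\qquad\text{and}\qquad
v^{-1}\phi_\circ(py/z)/\phi_\circ(pq\ga y/w).
\]
Arguing as at the end of Subsection 2.4, we obtain
\begin{equation}\label{ends}
\Tc_r=\Tc(u,v),\qquad p^N\De_p\,\Tc_0=\Tc_r\,p^N\De_p .
\end{equation}

Let $1\le a\le r$ and suppose that $|\ga z|<|w/\ga|$. Take the circles of colours $<a$ very small and those of colours $>a$ very large. Consider the integral $\av{t\,v^{-1}\phi(y/z)\,\phi(w/y)}$ in which $\Gamma_a$ passes between the poles $\ga z$ and $w/\ga$. We compute it in two ways: by \eqref{left} with $y_0=\ga z$ and $g=t\,v^{-1}\phi(w/y)$, and by \eqref{right} with $y_0=w/\ga$ and $g=t\,v^{-1}\phi(y/z)$. The result is
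\begin{multline}\label{two}
\Phi_a(z,w)-v^{-1}\phi\Bigl(\frac{w}{\ga z}\Bigr)\,X_a(\ga z)\,\Phi_a(\ga z,w)\\
=\Phi_{a-1}(z,w)-v^{-1}\phi\Bigl(\frac{w}{\ga z}\Bigr)\,\Phi_{a-1}(z,w/\ga)\,X_a(w/\ga).
\end{multline}
At each power of $v^{-1}$ and $p$, the matrix elements of the two operator products are finite sums. They are therefore holomorphic in $z,w\ne0$. By analytic continuation \eqref{two} holds whenever $w\ne\ga^2z$. Its residue at $w=\ga^2z$ gives
\begin{equation}\label{top}
X_a(\ga z)\,\Phi_a(\ga z,\ga^2z)=\Phi_{a-1}(z,\ga z)\,X_a(\ga z).
\end{equation}

We claim that
\begin{equation}\label{inter}
(1-u^{-1}\Lc_a)\,\Tc_a=\Tc_{a-1}\,(1-u^{-1}\Lc_a).
\end{equation}
Both sides are sums over $m\ge-1$ of terms ending in $u^m\De_\ga^{-m}$. The terms with $m=-1$ agree by \eqref{top}. For $m\ge0$ put $w=\ga^{1-m}z$. The coefficients of $(u/v)^m\De_\ga^{-m}$ on the left and on the right are
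\begin{gather*}
c_m\,\Phi_a(z,w)-v^{-1}c_{m+1}\,X_a(\ga z)\,\Phi_a(\ga z,w),\\
c_m\,\Phi_{a-1}(z,w)-v^{-1}c_{m+1}\,\Phi_{a-1}(z,w/\ga)\,X_a(w/\ga).
\end{gather*}
They agree by \eqref{two}, since $c_{m+1}=c_m\,\phi(\ga^{-m})$. This proves \eqref{inter}.

Using \eqref{inter} for $a=r,\ldots,1$ we get $\Lc(u)\,\Tc_r=\Tc_0\,\Lc(u)$ as maps from $\Vc$ to $\Vc_0$. Applying $p^N\De_p$ and using \eqref{ends} gives $\Kc(u)\,\Tc(u,v)=\Tc(u,v)\,\Kc(u)$. Theorem~3 is proved.

\subsection{Other shifts}

The ordinary eigenvalue problem for $\Lc(u)$ is \eqref{prob} with $s=1$. By \eqref{proj} it gives the same $\Xi(u)$ at $\ep=0$ as any other shift. The next proposition shows that it does not give a commuting family in the elliptic case.

\begin{pro}
Let $r=1$ and $\kappa_1=1$. The coefficients of the series $\Xi(u)$ determined by \eqref{prob} commute with each other if and only if $s=t$ or $s=q^{-1}$.
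\end{pro}

\begin{proof}
We omit the colour. The substitution $(q,t)\mapsto(t^{-1},q^{-1})$ preserves $\ga$ and our inequalities for $q,t$. Its effect on $X(z)$ is conjugation by the automorphism $p_n\mapsto p_n(1-q^{-n})/(1-t^n)$ of $\La$. So Theorem~1 gives commutativity for both $s=t$ and $s=q^{-1}$.

Now let $s$ be arbitrary. Let $\psi^\circ,\Xi^\circ$ solve the first equation in \eqref{prob} with the normalization $[\psi^\circ]_0=1$. The recursion \eqref{rec} shows that they preserve the total degree and contain only integer powers of $p$. Put $g(u)=\psi^\circ(\ep^{-1},u)$. Then
\[
\psi=\psi^\circ g(u)^{-1},\qquad \Xi(u)=g(us)\,\Xi^\circ(u)\,g(u)^{-1}.
\]
At $p=0$ we have $\psi^\circ p_1=p_1+b(u)z^{-1}$ for a scalar series $b(u)$, and
\[
X(z)\,\psi^\circ p_1=Q(z)\bigl(p_1+(q^{-1}-1+b(u))\,z^{-1}\bigr).
\]
Let $\xi_0(u)$ and $\xi_1(u)$ be the eigenvalues of $\Xi^\circ(u)$ on $1$ and on $p_1$ at $p=0$. From \eqref{proj} we find
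\[
b(u)=\frac{q^{-1}-1}{u\ga-1},
\qquad
\xi_0(u)=1-u^{-1},
\qquad
\xi_1(u)=\xi_0(u)-(1-t)\,\ga\,b(u)=\frac{(u-t)(u-q^{-1})}{u\,(u-\ga^{-1})}.
\]
The coefficient of $1$ in $\Xi(u)\,p_1$ is $\ep\,\beta(u)+O(\ep^2)$, where $\beta(u)=b(us)\,\xi_1(u)-\xi_0(u)\,b(u)$. Hence the coefficient of $1$ in $[\Xi(u),\Xi(v)]\,p_1$ is
\[
\ep\,(1-t)\,\ga\,\bigl(b(u)\,\beta(v)-\beta(u)\,b(v)\bigr)+O(\ep^2).
\]
If the commutator vanishes, then
\[
\frac{\beta(u)}{b(u)}=\frac{(u-t)(u-q^{-1})}{u\,(us-\ga^{-1})}-1+u^{-1}
\]
does not depend on $u$. So the pole at $u=(s\ga)^{-1}$ must cancel. This forces $(s\ga)^{-1}$ to be $t$ or $q^{-1}$, that is $s=q^{-1}$ or $s=t$.
\end{proof}

\end{document}
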